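\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\Gm{{\bf G}_m}
\def\Af{{\bf A}}
\def\PP{{\bf P}}
\def\cX{{\mathcal X}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\red{{\rm red}}
\def\eq{{\rm eq}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{Murphy's law in formal deformation of coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}:
We prove that moduli spaces of smooth curves with a finite group action satisfy
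Murphy's law in characteristic $p$, up to nilpotents. Every point of a reduced
scheme of finite type over $\overline\F_p$ has a neighbourhood $U$ such that
$U\times\Gm$ is a connected component of a reduced Hurwitz space. Hence reduced
equivariant deformation rings have arbitrary singularities. We also prove that
equiramified deformations are always unobstructed modulo $p$-th powers, so that
for these deformations the nilpotents cannot be avoided.\\

\noindent
{\bf R\'esum\'e} :
Nous montrons que les espaces de modules de courbes lisses avec action d'un
groupe fini v\'erifient la loi de Murphy en caract\'eristique $p$, aux nilpotents
pr\`es. Tout point d'un sch\'ema r\'eduit de type fini sur $\overline\F_p$ admet un
voisinage $U$ tel que $U\times\Gm$ soit une composante connexe d'un espace de
Hurwitz r\'eduit. Nous montrons aussi que les d\'eformations \'equiramifi\'ees sont
toujours sans obstruction modulo les puissances $p$-i\`emes.

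\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a
smooth projective $k$-curve of genus $g\geq2$ on which a finite group $G$ acts
faithfully. The equivariant deformation functor $\Def_G(X)$ of \cite{BeMe} is
pro-represented by a $W(k)$-algebra $R_G(X)$. This is the complete local ring at
$X$ of the Hurwitz stack $\cH_{g,G}$, the Deligne-Mumford stack of finite type
over $W(k)$ which classifies smooth proper curves of genus $g$ with an action of
$G$ that is faithful on each fiber. For a tame action $R_G(X)$ is a power series
ring. The basic problem of the theory is to describe $R_G(X)$ for a wild action.

Precise answers are known in special cases. They concern
\hfill\break $\bullet$ inertia groups of order $p$ (\cite{BeMe});
\hfill\break $\bullet$ weakly ramified actions (\cite{CoKa}, \cite{CoMe});
\hfill\break $\bullet$ deformations with constant ramification, when the inertia
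groups are abelian $p$-groups (\cite{Pr}) or have a cyclic Sylow $p$-subgroup
(\cite{ObPr}).
\hfill\break
For a general group, Bertin and M\'ezard \cite{BeMe2} constructed the restriction
and induction morphisms attached to a normal subgroup, and Byszewski \cite{By}
studied them with the aim of computing deformation rings by d\'evissage. Pries
\cite{Pr} bounded the dimension of the space of deformations with constant
ramification in terms of the ramification filtration, working up to radicial
morphisms. For $p$-groups of class two, Gundlach and Seguin \cite{GuSe} use
Abrashkin's theory to write equations for the locus where the last jump is
bounded.

Our main result says that for general groups the reduced moduli spaces are as
complicated as arbitrary varieties.

\begin{theorem}
\label{main}
Let $Z$ be a reduced scheme of finite type over $\overline\F_p$ and let $z\in Z$.
There exist an open neighbourhood $U$ of $z$, a finite group $G$ and an integer
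$g\geq 2$ such that $U_k\times\Gm$ is isomorphic to a connected component of
$(\cH_{g,G})_\red$.
\end{theorem}

There is no restriction on $p$. The group $G$ is solvable, the coverings
$X\to X/G$ in this component are coverings of $\PP^1$ with two branch points, and
they all have the same ramification filtration.

\begin{corollary}
\label{cormain}
Let $Z$ be a reduced scheme of finite type over $\overline\F_p$ and let
$z\in Z(k)$. There is a pair $(X,G)$ such that
$$R_G(X)_\red\simeq\widehat\cO_{Z_k,z}[[w]].$$
The same holds for the versal deformation ring of a suitable action of a finite
group on $k[[t]]$.
\end{corollary}

Up to nilpotents, this is Murphy's law in the sense of Vakil \cite{Va} for
singularities of characteristic $p$. (Bragg and Lieblich \cite{BrLi} prove a law
of a different kind for the stack of curves, which concerns residual gerbes.) It
follows for instance that $\dim R_G(X)$ is not determined by $G$, $X/G$ and the
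ramification filtrations, and that $R_G(X)$ can be arbitrarily far from
Cohen-Macaulay (remark \ref{pathologies}).

Our second result holds for every action. Let $R_G^\eq(X)$ be the $k$-algebra which
classifies equiramified deformations (definition \ref{defeq}).

\begin{theorem}
\label{theq}
For every pair $(X,G)$ one has $R_G^\eq(X)\simeq k[[x_1,\ldots,x_m]]/J$ with
$J\subset(x_1^p,\ldots,x_m^p)$.
\end{theorem}

In our examples $R_G(X)$ and $R_G^\eq(X)$ have the same reduced quotient. So for
equiramified deformations the question is settled in both directions: Murphy's law
holds for the reduced rings, and it fails for the rings themselves, since even the
node $xy=0$ never occurs. We do not determine the nilradical of $R_G(X)$, and we
do not know whether the rings $R_G(X)$ satisfy the law without passing to the
reduced quotient.

The curves we use are elementary abelian coverings of the line to which a large
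group of translations lifts, as in the theory of big actions (\cite{LeMa},
\cite{MaRo}). The equations of $Z$ are stored in the action of the translations on
the covering group, and they become equations between the lengths of the
translations. A large tame subgroup prevents the branch locus from splitting and
removes all other parameters but one. This identifies the moduli space only up to
a radicial morphism, which could change the singularities. To identify it exactly,
we show that the number of $p$-th roots needed to build a smooth family is
precisely the number that every smooth family contains.

The paper is organized as follows. We define the coverings in \S\ref{defs} and
build their smooth models in \S\ref{models}. We characterize them over a field in
\S\ref{rigid}, recover their parameters in \S\ref{roots}, and prove theorem
\ref{main} in \S\ref{families} with the help of the base change theorem of
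\cite{BeMe2}. Corollary \ref{cormain} and theorem \ref{theq} are proved in
\S\ref{functors}. The Appendix puts the equations of $Z$ in the required form.

\section{Coverings attached to a system of equations}

Groups act on the left on rings of functions, and $\wp(y)=y^p-y$. The letter
$\Omega$ denotes an algebraically closed extension of $k$. A class in
$\Omega((t))/\wp\Omega((t))$ has a unique \emph{standard} representative, a
polynomial in $t^{-1}$ all of whose exponents are prime to $p$. For a nonzero
class, the degree of this polynomial is called the \emph{conductor}. It is the
ramification break of the corresponding extension. We use \cite{Se} IV freely.

\subsection{Definition and first properties}
\label{defs}
Fix an integer $n\geq1$ and powers $r$ and $q=p^e$ of $p$ such that
\begin{equation}
\label{size}
r\geq p^2,\qquad q>(pr+p+2)^2 .
\end{equation}
Let $F=\F_q\subset k$. Let $T=(T_1,\ldots,T_n)$ be variables, and put $T_0=1$ and
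$$V=FT_0\oplus\cdots\oplus FT_n,\qquad N=|V|.$$
Let $\Gamma$ be the group of $F[T]$-automorphisms $\gamma$ of $F[T][x]$ of the form
$\gamma(x)=\lambda x+\sigma$, with $\lambda\in F^\times$ and $\sigma\in V$. Thus
$\Gamma=V\rtimes\mu$, where $V$ acts by translations and $\mu=F^\times$ by
homotheties. Consider the following subspace of $F[T][x]$, graded by the degree in
$x$:
$$\Phi=\Phi_0\oplus\{\sigma^px:\sigma\in V\}\oplus Vx^p\oplus Fx^{p+1}\oplus Fx^r .$$
Here $\Phi_0$ is the $F$-span of the $\sigma\tau^p$ and the $\sigma^r$, for
$\sigma,\tau\in V$. The space $\Phi$ is stable under $\Gamma$, and $\Gamma$ acts
trivially on $\Phi_0$.

\begin{definition}
A \emph{system of equations} is an $F$-subspace $L\subset\Phi_0$ with $L\cap V=0$.
We denote by $Z_L$ the reduced locally closed subscheme of $\Af^n_k$ on which all
elements of $L$ vanish and no element of $\Phi_0\setminus L$ vanishes.
\end{definition}

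Fix such an $L$. Put
$$M=\Phi/L=M_0\oplus M_1\oplus M_p\oplus M_{p+1}\oplus M_r,\qquad Q=|M|.$$
We let $\Gamma$ act on $M$ by the twisted rule
$\gamma*\varphi=\lambda^{(p+1)/p}\gamma(\varphi)$, and we define
$$H=\Hom(M,\F_p),\qquad G=H\rtimes\Gamma .$$
We view $M$ as the group of characters of $H$. For $\varphi\neq0$, let
$\deg\varphi$ be the largest index of a nonzero component of $\varphi$. We put
$$c_j=p(N+j)+1,\qquad c(\varphi)=c_{\deg\varphi},\qquad w_j=p+1+pj.$$

Let $A$ be a reduced $k$-algebra, $v\in Z_L(A)$ and $\kappa\in A^\times$. The
polynomial
$$u=\prod_{\sigma\in V}(x-\sigma(v))\in A[x]$$
is $F$-linear, and its derivative is a unit $\delta\in A$. The group $\Gamma$ acts on
$A[x]$ by $\gamma(x)=\lambda x+\sigma(v)$, and then $\gamma(u)=\lambda u$. For
$\varphi\in M$ put
$$f_\varphi=\kappa\,u^{p+1}\varphi(v,x)^p\in A[x].$$
This is additive in $\varphi$, and $\gamma(f_\varphi)=f_{\gamma*\varphi}$. The
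equations
\begin{equation}
\label{cover}
y_\varphi^p-y_\varphi=f_\varphi,\qquad y_{\varphi+\varphi'}=y_\varphi+y_{\varphi'}
\qquad(\varphi,\varphi'\in M)
\end{equation}
define an \'etale $H$-covering $X^\circ(v,\kappa)$ of $\Af^1_A$. The group $G$ acts
on it by $h(y_\varphi)=y_\varphi+h(\varphi)$ and
$\gamma(y_\varphi)=y_{\gamma*\varphi}$.

\begin{lemma}
\label{conductor}
If $\kappa$ and the coordinates of $v$ are $p$-th powers in $A$, then
$$f_\varphi\equiv\kappa\delta\,x\,(u\,\varphi(v,x))^p+e_\varphi\pmod{\wp A[x]},
\qquad\deg e_\varphi<pN.$$
For $\varphi\ne0$ the right hand side has degree $c(\varphi)$ and invertible leading
coefficient.
\end{lemma}
\begin{proof}
We can write $u=\delta x+u_1^p$ with $u_1\in A[x]$ of degree $N/p$. Take
$e_\varphi=\kappa^{1/p}u_1u\,\varphi(v,x)$. Its degree is at most $N/p+N+r<pN$. The
last assertion follows from the definition of $Z_L$.
\end{proof}

When $A=\Omega$, each nonzero character $\varphi$ therefore has conductor
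$c(\varphi)$ at infinity. Hence $X^\circ(v,\kappa)$ is connected, and its smooth
completion $X(v,\kappa)$ has a single point $P$ above infinity. The genus $g\geq2$ of
$X(v,\kappa)$ does not depend on $(v,\kappa)$, and $G$ acts faithfully.

The subgroup $\mu$ will be used through the next lemma.

\begin{lemma}
\label{weights}
Let $\alpha:M_j\to\Omega$ be additive and let $i$ be an integer with
$-w_r\leq i\leq w_j$. Assume $\alpha(\lambda*\varphi)=\lambda^i\alpha(\varphi)$ for
all $\lambda\in\mu$ and $\varphi\in M_j$.\\
i. If $i\neq w_j$, then $\alpha=0$.\\
ii. If $i=w_j$, then $\alpha$ is the $p$-th power of an $F$-linear map.
\end{lemma}
\begin{proof}
We can write $\alpha=\sum_{l=0}^{e-1}\alpha_l$ uniquely, with $\alpha_l$ additive and
$\alpha_l(\lambda\varphi)=\lambda^{p^{l+1}}\alpha_l(\varphi)$. On $M_j$ we have
$\lambda*\varphi=\lambda^{w_j/p}\varphi$. So $\alpha_l\neq0$ implies
$w_jp^l\equiv i \pmod{q-1}$. By (\ref{size}), $w_r(\sqrt q+1)<q-1$. If $l\leq e/2$,
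the congruence is therefore an equality, whence $l=0$ and $i=w_j$. If $l>e/2$, the
equivalent congruence $w_j\equiv ip^{e-l}$ is an equality. This is impossible,
since $p\nmid w_j$.
\end{proof}

\subsection{Smooth models}
\label{models}
Our base schemes are not normal, so we cannot complete (\ref{cover}) by
normalization. We proceed by steps of degree $p$.

\begin{lemma}
\label{step}
Let $A$ be a noetherian $k$-algebra and $C$ a smooth proper $A$-curve. Let $P$ be a
section whose ideal is generated by $\tau$ on a neighbourhood $C_1$ of $P$. Let
$D\to C\setminus P$ be a $\Z/p$-torsor given over $C_1\setminus P$ by $y^p-y=f$, where
$\tau^cf$ is a unit on $C_1$ and $c>0$ is prime to $p$. Then $D=C'\setminus P'$, where
$C'$ is a smooth proper $A$-curve, finite over $C$, and $P'$ is a section whose ideal
is principal on a neighbourhood of $P'$.
\end{lemma}
\begin{proof}
Put $y_i=\tau^{\lceil ic/p\rceil}y^i$ for $0\leq i<p$. The relation $y^p=y+f$ shows
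that the free module $\bigoplus_i\cO_{C_1}y_i$ is an algebra, and that
$\tau\cO_{C_1}\oplus\bigoplus_{i>0}\cO_{C_1}y_i$ is an ideal in it. This defines $C'$,
finite and flat over $C$, and a section $P'$. On a geometric fiber the valuations of
the $y_i$ above $P$ are $0,1,\ldots,p-1$ in some order. So the fiber of $C'$ is
normal, and $C'$ is smooth. The $y_i$ of valuation $1$ generates the ideal of $P'$
near $P'$.
\end{proof}

Let $S=Z_L\times\Gm$, with coordinates $(a,b)=(a_1,\ldots,a_n,b)$. Since $Q$ is a
power of $q$, a geometric point $a$ of $\Af^n$ lies in $Z_L$ if and only if
$a^Q=(a_1^Q,\ldots,a_n^Q)$ does.

\begin{prop}
\label{family}
The curve $X^\circ(a^Q,b^Q)$ over $S$ is the complement of a section in a smooth
proper $S$-curve $\cX_S$, and the action of $G$ extends to $\cX_S$.
\end{prop}
\begin{proof}
Let $A$ be the ring of the affine scheme $S$, and write $Q=p^\rho$. Let $A_i$ be the
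subring of $p^{\rho-i}$-th powers, so that $A_0\subset\cdots\subset A_\rho=A$. The
covering is defined over $A_0$. Choose an $\F_p$-basis
$\varphi_1,\ldots,\varphi_\rho$ of $M$ made of homogeneous elements of nondecreasing
degree. Let $C_i^\circ$ be the subcovering generated by
$y_{\varphi_1},\ldots,y_{\varphi_i}$.

We first look at a geometric fiber. The characters of $H$ which are trivial on a
given upper ramification group are spanned by an initial segment of the basis. Hence
for $l>i$ the conductor of $f_{\varphi_l}$ at the point at infinity of $C_i^\circ$ is
$$c_{i,l}=\psi_i(c(\varphi_l)),$$
where $\psi_i$ is the Herbrand function of $C_i^\circ\to\Af^1$ at infinity. These
numbers do not depend on the fiber. Since $\psi_{i+1}\geq\psi_i$, we have
$c_{i+1,l}\geq c_{i,l}$ for $l>i+1$.

We prove the following by induction on $i$.
\begin{itemize}
\item Over $A_i$, the curve $C_i^\circ$ is the complement of a section $P_i$ in a
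smooth proper curve, and the ideal of $P_i$ has a generator $t_i$ near $P_i$.
\item For $i<l\leq\rho$, over $A_{i+1}$ and on a punctured neighbourhood of $P_i$, the
function $f_{\varphi_l}$ is congruent modulo $\wp$ to the product of
$t_i^{-c_{i,l}}$ by a function which is invertible along $P_i$.
\end{itemize}
For $i=0$ this is lemma \ref{conductor}. Assume both assertions for $i$. Lemma
\ref{step} applied to $f_{\varphi_{i+1}}$ gives the first one for $i+1$.

Now let $l>i+1$, and write $c=c_{i+1,l}$ and $t=t_{i+1}$. The representative of
$f_{\varphi_l}$ obtained at stage $i$ has along $P_{i+1}$ a polar part
$\sum\beta_mt^{-m}$, with $\beta_m\in A_{i+1}$ and $m\leq pc_{i,l}\leq pc$. Let $m>c$ be
prime to $p$. Then $\beta_{pm}=\beta_{p^2m}=\cdots=0$, so on each geometric fiber
$\beta_m$ is the coefficient of $t^{-m}$ in the standard representative. It vanishes
there, hence $\beta_m=0$ because $A_{i+1}$ is reduced. Thus
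$$\sum_{m>c}\beta_mt^{-m}=\eta^p,\qquad \eta=\sum_{m>c}\beta_m^{1/p}t^{-m/p}.$$
The function $\eta$ is defined over $A_{i+2}$ and has a pole of order at most $c$.
Subtracting $\wp(\eta)$ leaves a pole of order at most $c$. The order is exactly $c$ on
every fiber, as $c$ is the conductor. This completes the induction.

For $i=\rho$ we obtain $\cX_S$ and a section $P$. As $A$ is reduced, a function on
$\cX_S\setminus P$ lies in $H^0(\cX_S,\cO(mP))$ if and only if it has a pole of order at
most $m$ on each geometric fiber. So $G$ preserves these modules, and it acts on
$\cX_S=\Proj\bigoplus_mH^0(\cX_S,\cO(mP))$.
\end{proof}

\section{Universality theorem}

\subsection{Rigidity over a field}
\label{rigid}
The curves $X(v,\kappa)$ can be recognized from the genera of their quotients.

\begin{prop}
\label{field}
Let $X$ be a smooth projective connected curve over $\Omega$ with a faithful action of
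$G$. Assume that $X/H=\PP^1$, with $\Gamma$ acting by $\gamma(x)=\lambda x+\sigma(v)$
for some $v\in\Omega^n$. Assume that $X/\ker\varphi$ has genus
$(p-1)(c(\varphi)-1)/2$ for each nonzero $\varphi\in M$. Then $v\in Z_L(\Omega)$, and
$X$ is $G$-isomorphic to $X(v,\kappa)$ for some $\kappa\in\Omega^\times$. Moreover the
identity is the only automorphism of $X$ commuting with $G$.
\end{prop}
\begin{proof}
By faithfulness $\sigma\mapsto\sigma(v)$ is injective on $V$, so we can define $u$ and
$\delta\neq0$ as before. Artin-Schreier theory attaches to $X\to\PP^1$ an additive
$\Gamma$-equivariant map $M\to\Omega(x)/\wp\Omega(x)$.

\smallskip\noindent
\emph{Step 1: the only branch point is $\infty$.}
Let $c_z(\varphi)$ be the conductor of $\varphi\neq0$ at a point $z$ where it is
ramified. The Riemann-Hurwitz formula gives
\begin{equation}
\label{RH}
\sum_z(c_z(\varphi)+1)=c(\varphi)+1<(p+1)N .
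\end{equation}
Let $O\subset\Af^1$ be a $\Gamma$-orbit of branch points, and let $i\geq1$ be the
largest conductor occurring on $O$. At each point of $O$, the characters which do not
have conductor $i$ form a proper subgroup of $M$. Averaging (\ref{RH}) over $\varphi$
we get
$$|O|(i+1)<2(p+1)N .$$
This excludes the free orbits, which have $N(q-1)$ elements. The only other orbit is
that of $0$. It has $N$ elements, so $i\leq 2p$. Let $\alpha(\varphi)$ be the
coefficient of $x^{-i}$ in the standard representative of $\varphi$ at $0$. Then
$\alpha$ is additive and $\alpha(\lambda*\varphi)=\lambda^{-i}\alpha(\varphi)$. By lemma
\ref{weights} it vanishes on every $M_j$, contrary to the choice of $i$.

So each $\varphi\neq0$ has a standard representative $s_\varphi\in\Omega[x]$, additive
in $\varphi$. By (\ref{RH}) its degree is $c(\varphi)$.

\smallskip\noindent
\emph{Step 2: the equations.}
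Let $\omega_\varphi$ be the quotient in the euclidean division of the derivative
$s_\varphi'$ by $u^p$. It is additive in $\varphi$, and it is nonzero of degree
$p\deg\varphi$ when $\varphi\ne0$. We have
$\gamma(s_\varphi)-s_{\gamma*\varphi}=\wp(\eta)$ for a polynomial $\eta$ of degree at
most $c_r/p<pN$. Differentiating this relation and dividing by $u^p$, we get
$$\omega_{\gamma*\varphi}=\lambda^{p+1}\gamma(\omega_\varphi).$$
For $\varphi\in M_j$ and $0\le i\leq pj$, the coefficient of $x^i$ in $\omega_\varphi$
satisfies the hypothesis of lemma \ref{weights} with exponent $p+1+i$. Hence
$\omega_\varphi=\iota(\varphi)^p$, where $\iota:M\to\Omega[x]$ is $F$-linear, graded and
injective, and commutes with the translations.

Write $\iota(x^{p+1})=\beta x^{p+1}$ and $\iota(x^r)=\beta'x^r$. Translating $x^{p+1}$
by $\sigma$ and comparing homogeneous components gives
$$\iota(\sigma x^p)=\beta\sigma(v)x^p,\qquad\iota(\sigma^px)=\beta\sigma(v)^px.$$
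Translating $\sigma x^p$ and $x^r$ by $\tau$ then gives
$$\iota(\sigma\tau^p)=\beta\sigma(v)\tau(v)^p,\qquad\iota(\tau^r)=\beta'\tau(v)^r.$$
For $\sigma=\tau=1$ we find $\beta=\beta'$. So the composite $\Phi\to M\to\Omega[x]$ is
$\varphi\mapsto\beta\varphi(v,x)$. Its kernel is exactly $L$, which means that
$v\in Z_L(\Omega)$.

Put $\kappa=\beta^p/\delta$, and let $f_\varphi$ be the polynomials defining
$X(v,\kappa)$. By lemma \ref{conductor}, the standard representative of $f_\varphi$ has
the same leading term as $s_\varphi$.

\smallskip\noindent
\emph{Step 3: there are no other parameters.}
The extension $\Omega[u]\subset\Omega[x]$ is \'etale and Galois with group $V$, which is
the Sylow $p$-subgroup of $\Gamma$. So $\Omega[x]$ is a projective, hence injective,
$\F_p[\Gamma]$-module. Consider the additive maps $\varphi\mapsto y_\varphi$ from $M$ to
the functions on $X$ regular above $\Af^1$ such that
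$h(y_\varphi)=y_\varphi+h(\varphi)$. They form a torsor under $\Hom(M,\Omega[x])$. As
$H^1(\Gamma,\Hom(M,\Omega[x]))=0$, we may choose one which is $\Gamma$-equivariant. Then
$D_\varphi=\wp(y_\varphi)-f_\varphi$ defines an element
$D\in\Hom_\Gamma(M,\Omega[x])$. By step 2, the standard representative of $D_\varphi$
has degree less than $c(\varphi)$. To prove $X\simeq X(v,\kappa)$ it suffices to show
that $D\in\wp\Hom_\Gamma(M,\Omega[x])$.

Suppose that, after modification by an element of this subgroup, $D$ vanishes on
$M_{<j}$. For $\varphi\in M_j$ the polynomial $D_\varphi$ is then $V$-invariant, so it
lies in $\Omega[u]$. Write it uniquely as $\Delta_\varphi+\wp(\eta_\varphi)$, where
$\eta_\varphi\in u\Omega[u]$ and the nonzero exponents of $u$ in $\Delta_\varphi$ are
prime to $p$. Both terms are additive and $\mu$-equivariant in $\varphi$. If
$\Delta_\varphi$ has degree $i\geq2$ in $u$, Herbrand's formula shows that its conductor
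on the $x$-line is $(i-1)N+1$. This is less than $c_j$, so $i<w_j$. Lemma
\ref{weights}, applied to each coefficient, gives $\Delta=0$.

The map $\eta$, extended by zero on $M_{<j}$, is $\Gamma$-equivariant on $M_{\leq j}$.
By injectivity it extends to an element of $\Hom_\Gamma(M,\Omega[x])$. Now
$D-\wp(\eta)$ vanishes on $M_{\leq j}$, and we conclude by induction on $j$.

\smallskip
Finally, an automorphism of $X$ commuting with $G$ induces an automorphism of $\PP^1$
commuting with $\Gamma$, which is the identity. So it is an element of $H$ fixed by
$\mu$. It is trivial by lemma \ref{weights} with $i=0$.
\end{proof}

\subsection{Extraction of roots}
\label{roots}
We used $Q$-th roots of $v$ and $\kappa$ to build $\cX_S$. We now show that these roots
can be read from the action of $G$.

Let $t$ be a uniformizer at the point $P$ of $X(v,\kappa)$ over $\Omega$. For a
nontrivial element $s$ of $H\rtimes V$, let $\theta(s)$ be the leading coefficient of
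the series $s(t)-t$. Let $H_1\subset H$ be the annihilator of $M_0$ and let
$Q_0=|M_0|=|H/H_1|$. The first ramification break of $H$ is $c_0$, and the next
ramification group is $H_1$. So for $h\in H\setminus H_1$ the series $h(t)-t$ has order
$c_0+1$, and $\theta(h)$ only depends on the class $\bar h\in H/H_1$.

\begin{lemma}
\label{theta}
For $\sigma\in V\setminus0$ the series $\sigma(t)-t$ has order $2$. Multiply $t$ by the
unique scalar which makes $\theta(T_0)=-1$. Then:\\
i. $\sigma(v)=(-\theta(\sigma))^Q$ for $\sigma\in V\setminus0$.\\
ii. $\kappa\delta\,\varphi(v)^p\prod_{h(\varphi)=1}\theta(h)^p=-1$ for
$\varphi\in M_0\setminus0$.\\
iii. $(\kappa\delta)^{Q_0-1}\prod_{\varphi\in M_0\setminus0}\varphi(v)^p
\prod_{\bar h\neq0}\theta(\bar h)^Q=1$.
\end{lemma}
\begin{proof}
Let $H'$ be a subgroup of $H$ and let $s\notin H'$ normalize $H'$. Put
$t'=\prod_{h\in H'}h(t)=t^{|H'|}(1+O(t))$. Then
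\begin{equation}
\label{tate}
s(t')-t'=(1+O(t))\prod_{h\in H'}(sh(t)-t).
\end{equation}
This is Tate's argument from \cite{Se} IV \S1. The polynomial
$\Pi(Y)=\prod_{h\in H'}(Y-h(t))$ has coefficients in $\Omega[[t']]$. So the coefficients
of $s\Pi-\Pi$ are all divisible by the constant one, which is
$(-1)^{|H'|}(s(t')-t')$. Evaluating at $Y=t$ gives (\ref{tate}).

Take $H'=H$ and $s=\sigma$. The left side of (\ref{tate}) has order $2$ in $t'$, hence
$2Q$ in $t$. Each of the $Q$ factors on the right has order at least $2$, hence exactly
$2$. They all have leading coefficient $\theta(\sigma)$, because $H$ acts trivially
modulo $t^3$. Thus $\sigma(t')=t'+\theta(\sigma)^Qt'^2+\cdots$. If
$1/x=\varepsilon t'+\cdots$, this says that $\theta(\sigma)^Q=-\varepsilon\sigma(v)$. Our
normalization gives $\varepsilon=1$, which proves i.

Next take $H'=\ker\varphi$ and $s\in H$ with $s(\varphi)=1$. By (\ref{tate}),
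$s(t')=t'+\Theta t'^{c_0+1}+\cdots$ with $\Theta=\prod_{h(\varphi)=1}\theta(h)$. By lemma
\ref{conductor}, there is a function $y$ on $X/H'$ with $s(y)=y+1$ and
$\wp(y)=\kappa\delta\varphi(v)^px^{c_0}+\cdots$. Since $x=t^{-Q}(1+O(t))$, we have
$y=\eta t'^{-c_0}+\cdots$ with $\eta^p=\kappa\delta\varphi(v)^p$. The relation $s(y)-y=1$
gives $-c_0\eta\Theta=1$. As $c_0\equiv1\pmod p$, this is ii.

To get iii., multiply ii. over all $\varphi\in M_0\setminus0$. Each
$h\in H\setminus H_1$ occurs for $Q_0/p$ characters, and each class $\bar h$ has $Q/Q_0$
elements.
\end{proof}

\subsection{Families over a reduced base}
\label{families}
We use the base change theorem (\cite{BeMe2} Theorem 1.1) in the smooth case. Let
$\cX\to B$ be a smooth proper curve over a noetherian scheme, and let a finite group
$G'$ act on it, faithfully on each geometric fiber. Then the formation of $\cX/G'$
commutes with every base change. In particular $\cX/G'$ is a smooth proper $B$-curve,
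and the genus of $\cX_z/G'$ is locally constant on $B$.

\begin{prop}
\label{universal}
Let $B$ be a connected reduced noetherian $W(k)$-scheme. Let $\cX\to B$ be an object of
$\cH_{g,G}$ having one geometric fiber of the form $X(v,\kappa)$. Then $B$ is a
$k$-scheme, and there is a unique morphism $B\to S$ such that $\cX$ is $G$-isomorphic to
$\cX_S\times_SB$. The isomorphism is unique.
\end{prop}
\begin{proof}
By the base change theorem, $\cX/H$ is a smooth curve of genus $0$, with an action of
$\Gamma$ which is faithful on each fiber. In characteristic zero ${\rm PGL}_2$ has no
subgroup $(\Z/p)^3$. So all residue fields of $B$ have characteristic $p$. Since $B$ is
reduced, it is a $k$-scheme.

We check that proposition \ref{field} applies to each geometric fiber $X$. The genera
of the $X/\ker\varphi$ are the required ones, again by base change. The fixed scheme of
the tame group $\mu$ in $\cX/H$ is finite \'etale over $B$. Hence the characters of $\mu$
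on the cotangent lines at its two fixed points are $\lambda$ and $\lambda^{-1}$ on every
fiber. On $X/H$ the $p$-group $V$ has a unique fixed point, and $\mu$ fixes it. In a
suitable coordinate we thus have
$$\sigma(x)=x+\nu(\sigma),\qquad\nu(T_0)=1,\qquad\lambda(x)=\chi(\lambda)x,$$
with $\nu$ additive and $\chi(\lambda)=\lambda^{\pm1}$. The group law of $\Gamma$ gives
$\nu(\lambda\sigma)=\chi(\lambda)\nu(\sigma)$. So $\chi$ is additive, which forces
$\chi(\lambda)=\lambda$. Then $\nu$ is $F$-linear, that is $\nu(\sigma)=\sigma(v)$ for some
$v$. Hence every geometric fiber is of the form $X(v,\kappa)$.

On $X(v,\kappa)$, the point $P$ is the only fixed point of $\mu$ with cotangent character
$\lambda^{-1}$. Indeed the character at $P$ is $\lambda^{-1/Q}=\lambda^{-1}$, and the other
fixed points lie above $x=0$. The fixed scheme of $\mu$ in $\cX$ is finite \'etale, so
the points $P$ form a section. It is fixed by $G$, as $B$ is reduced.

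Locally on $B$, choose a parameter $t$ along this section. The coefficients
$\theta(\sigma)$ and $\theta(\bar h)$ of \S\ref{roots} are then invertible functions. Once
$t$ is normalized by $\theta(T_0)=-1$, they do not depend on $t$, so they are defined on
all of $B$. Put $a_i=-\theta(T_i)$ and $v=a^Q$. By lemma \ref{theta} i., $a$ is a morphism
$B\to Z_L$. Define a unit $\kappa$ on $B$ by formula ii. with $\varphi=1$. Then the fiber
of $\cX$ at each geometric point $z$ is $X(v(z),\kappa(z))$, and formula iii. holds on $B$.
The units $\delta$ and $\varphi(v)$ are polynomials in $a^Q$, hence $Q$-th powers. So
$\kappa^{Q_0-1}$ is a $Q$-th power. Since $Q_0-1$ is prime to $Q$, we get $\kappa=b^Q$ for a
unit $b$ on $B$.

We have obtained a morphism $(a,b):B\to S$ such that $\cX$ and $\cX_S\times_SB$ have
isomorphic geometric fibers. By lemma \ref{theta} it is the only one. The scheme of
$G$-isomorphisms between these two curves is finite and unramified over $B$
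(\cite{DeMu} Theorem 1.11). By proposition \ref{field}, each of its geometric fibers has
exactly one point. So it is a closed subscheme of $B$ with the same support as $B$, and it
equals $B$.
\end{proof}

\begin{theorem}
\label{moduli}
For every system of equations $L$, the family $\cX_S$ identifies $S=Z_L\times\Gm$ with an
open and closed substack of $(\cH_{g,G})_\red$.
\end{theorem}
\begin{proof}
Apply proposition \ref{universal} to the connected \'etale charts of $(\cH_{g,G})_\red$.
It shows that the points $X(v,\kappa)$ form an open and closed substack $\cH'$. It also
gives morphisms from the charts of $\cH'$ to $S$, and isomorphisms of families. By
uniqueness these glue to an inverse of $S\to\cH'$.
\end{proof}

Theorem \ref{main} follows. We may replace $z$ by a closed point of its closure. Lemma
\ref{mnev} of the Appendix gives a neighbourhood $U$ of $z$ and a system $L$ such that
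$U_k$ is open and closed in $Z_L$. Replace $U$ by the connected component of $z$ and apply
theorem \ref{moduli}.

\section{Application to deformation functors}
\label{functors}

\subsection{Reduced deformation rings}
\begin{proof}[Proof of corollary \ref{cormain}]
Apply theorem \ref{main} to the image of $z$ in $Z$, and let $X$ be the curve given by the
point $(z,1)$. For excellent rings, completion commutes with passage to the reduced
quotient. This gives the first assertion.

The covering $\pi:X\to Y=X/G=\PP^1$ has one tame branch point and one totally ramified
point $P$. By the local-global principle (\cite{BeMe} \S3.3), $R_G(X)$ is a power series
ring in $\dim H^1(Y,\pi_*^G\Theta_X)$ variables over the versal ring of the action of $G$ on
$\widehat\cO_{X,P}$. Here $\Theta_X$ is the tangent sheaf. Let $d$ be the exponent of the
different at $P$. The invertible sheaf $\pi_*^G\Theta_X$ has degree
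$2-1-\lceil d/|G|\rceil$. The last upper break of $G$ at $P$ is
$(1+(c_r-1)/N)/(q-1)<1$, so $d<2|G|$. The degree is thus at least $-1$, the group $H^1$
vanishes, and the two rings coincide.
\end{proof}

\begin{remark}
\label{pathologies}
By lemmas \ref{conductor} and \ref{theta}, the ramification filtration of $G$ is the same
at all points of $S$.\\
i. Let $Z$ be the union of a plane and a line meeting at the single point $z$. Then
$R_G(X)$ is not equidimensional, and both $2$ and $3$ occur as dimensions at points of
$U_k\times\Gm$. So there is no formula for the Krull dimension, local or global, in terms
of the group, the quotient curve and the ramification filtrations.\\
ii. Let $Z$ be the union of two linear spaces of dimension $m$ meeting at the single point
$z$. Then $R_G(X)$ has two components of dimension $m+1$ which meet in dimension $1$. By
Hartshorne's connectedness theorem \cite{Ha} its depth is at most $2$, whatever its
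nilradical is.\\
iii. For every variety $Z$ over $\overline\F_p$, the product $Z_k\times\PP^1$ is birational
to a component of a reduced Hurwitz space of coverings of $\PP^1$ with two branch points.\\
iv. On reduced spaces, the induction morphism $\Def_G(X)\to\Def_{G/H}(X/H)$ of
\cite{BeMe2} sends $(a,b)$ to the line with translations $\sigma(a^Q)$. The action of
$\Gamma$ on the line is defined for every $v$ in an open subset of $\Af^n$. Thus all the
equations of $Z$ are obstructions to lifting along the induction morphism.
\end{remark}

\subsection{Equiramified deformations}
In this paragraph $(X,G)$ is arbitrary. Let $d_P$ be the exponent of the different of
$X\to X/G$ at a ramification point $P$.

\begin{definition}
\label{defeq}
Let $A$ be a local artinian $k$-algebra with residue field $k$. An \emph{equiramified
deformation} of $(X,G)$ to $A$ is a deformation $\cX$, together with a $G$-stable family of
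sections $\widetilde P$ lifting the ramification points, such that the ramification divisor
of $\cX\to\cX/G$ is $\sum d_P\widetilde P$.
\end{definition}

This is a closed subfunctor of the deformation functor of the pointed curve. It is
therefore pro-represented by a ring $R_G^\eq(X)$.

\begin{prop}
\label{lifting}
Let $A'\to A$ be a surjection of local artinian $k$-algebras with residue field $k$. Assume
that the $p$-th power of every element of the maximal ideal of $A'$ is zero. Then every
equiramified deformation to $A$ lifts to an equiramified deformation to $A'$.
\end{prop}
\begin{proof}
We first work at a ramification point $P$, with stabilizer $I$ and $d=d_P$. Let
$\cO_A=A[[t]]$ be the complete local ring of $\cX$, where $t=0$ is the section. The
invariant ring is $A[[y]]$ with $y=\prod_{s\in I}s(t)$. Denote by $t_0,y_0$ the reductions
of $t,y$. Put $K=k((t_0))$ and $E=K^p$, and let $E_m\subset E$ be the set of elements of
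$t_0$-adic valuation at least $m$.

The $p$-th power of an element of $\cO_A[1/t]$ only depends on its image in $K$. This
identifies $A((t^p))$ with $A\otimes_kE$, compatibly with $I$. By Nakayama's lemma
$1,y,\ldots,y^{p-1}$ is a basis of $\cO_A[1/t]$ over this subring, and $y^p=y_0^p$. We
obtain an $I$-equivariant identification
$$\cO_A[1/t]=A\otimes_kK,\qquad y=y_0 .$$

By hypothesis $dy/dt$ is $t^d$ times a unit. So $p\nmid d+1$, and we can write
$$y_0=\beta+z,\qquad\beta\in A\otimes E_1,\qquad z\in t^{d+1}\cO_A^\times.$$
Since $d+1$ is prime to $p$, for every $m$ we have
\begin{equation}
\label{lattice}
t^m\cO_A=\bigoplus_{i=0}^{p-1}\,(A\otimes E_{m-i(d+1)})\,z^i .
\end{equation}
For $s\in I$ the element $s(\beta)-\beta=z-s(z)$ lies in $t^{d+1}\cO_A$, hence in
$A\otimes E_{d+1}$. So $\beta\in A\otimes\Lambda$, where
$$\Lambda=\{f\in E_1:\ s(f)-f\in E_{d+1}\mbox{ for all }s\in I\}.$$
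This is a $k$-vector space which does not depend on the deformation.

Lift $\beta$ to $\beta'\in A'\otimes\Lambda$, and let $\beta_0\in\Lambda$ be its reduction.
Since $(\beta'-\beta_0)^p=0$, there is an automorphism $\tau$ of $A'\otimes K$ over
$A'\otimes E$ with $\tau(y_0)=y_0-\beta'+\beta_0$. Put
$$\cO'=\tau(A'[[t_0]]),\qquad t'=\tau(t_0),\qquad z'=y_0-\beta'=\tau(y_0-\beta_0).$$
Then $\cO'=A'[[t']]$, the element $z'$ is $t'^{d+1}$ times a unit, and (\ref{lattice}) holds
for $(A',\cO',t',z')$. So $\cO'$ lifts $\cO_A$ and $t'\cO'$ lifts $t\cO_A$. As
$s(z')-z'\in A'\otimes E_{d+1}$, the same formula shows that $I$ preserves $\cO'$ and
$t'\cO'$. The invariant element $y_0=\beta'+z'$ lies in $t'\cO'$, and $dy_0/dt'=dz'/dt'$ is
$t'^d$ times a unit. This is the required local lifting.

Now lift $\cX/G$ to a smooth $A'$-curve, and lift the parameter $y$ at each branch point.
Outside the branch points the covering is \'etale and lifts uniquely. By the same
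uniqueness, its restriction to $A'((y))$ is induced from the $I$-covering $A'\otimes K$.
Glue it (\cite{BeLa}) to the coverings of the formal discs induced from the rings $\cO'$.
The result is an equiramified deformation which lifts $\cX$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theq}]
Write $R_G^\eq(X)=k[[x_1,\ldots,x_m]]/J$ with $J\subset\mathfrak m^2$, where $\mathfrak m$ is
the maximal ideal. Apply proposition \ref{lifting} to
$A'=k[[x]]/(x_1^p,\ldots,x_m^p)$ and $A=k[[x]]/\mathfrak m^2$. The surjection
$R^\eq_G(X)\to A$ lifts to $A'$, and the lifting is again surjective. The kernel of the
composite $k[[x]]\to A'$ contains $J$ and the $x_i^p$. Comparing lengths, it equals
$(x_1^p,\ldots,x_m^p)$.
\end{proof}

\begin{remark}
Let $X=X(v,\kappa)$. The stabilizer of each ramification point contains a conjugate of
$\mu$, so the sections $\widetilde P$ are unique. The family $\cX_S$ is equiramified, since
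it is so on each fiber and $S$ is reduced. We thus have surjections
$$R_G(X)\longrightarrow R_G^\eq(X)\longrightarrow R_G(X)_\red .$$
Hence corollary \ref{cormain} also holds for $R_G^\eq(X)$. When $Z$ is the node $xy=0$,
theorem \ref{theq} shows that neither $R_G^\eq(X)$ nor $R_G(X)$ is reduced.
\end{remark}

\section{Appendix}
We show that every variety is locally of the form $Z_L$. As in Mn\"ev's theorem \cite{Mn},
we break the equations into elementary operations and introduce auxiliary constants in
general position. Care is needed because the definition of $Z_L$ forbids any accidental
relation at the point $z$.

\begin{lemma}
\label{mnev}
Let $z$ be a closed point of a reduced scheme $Z$ of finite type over $\overline\F_p$. There
exist $n,r,q$ satisfying {\rm(\ref{size})}, a system of equations $L$ and an open
neighbourhood $U$ of $z$, such that $U_k$ is isomorphic to an open and closed subscheme of
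$Z_L$.
\end{lemma}
\begin{proof}
\emph{Step 1: trinomials.}
After shrinking, $Z$ is closed in a torus of positive dimension, and is defined by
polynomials without constant term. Write such an equation as $t_1+\cdots+t_l=0$, where the
$t_i$ are its terms. We have $l\geq2$. Choose $\omega\in\overline\F_p$, put
$s_0=s_l=\omega$, and introduce new variables $s_1,\ldots,s_{l-1}$. Replace the equation by
$$s_{i-1}+t_i-s_i=0\qquad(1\leq i\leq l).$$
For all but finitely many $\omega$, we have $s_i(z)\neq0$ and
$s_{i-1}(z)/t_i(z)\notin\F_p$ for all $i$. So, after shrinking again, $Z$ is defined in a
torus with coordinates $\xi_1,\ldots,\xi_d$ by equations
$$F_j=\sum_{m\in E_j}c_{jm}\xi^m=0,\qquad E_j\subset{\bf N}^d,\quad|E_j|=3.$$
Moreover, up to a scalar, $F_j(z)=0$ is the only $\F_p$-linear relation between the values
at $z$ of the three terms of $F_j$. Let $D\geq1$ bound the degrees of the $F_j$.

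\smallskip\noindent
\emph{Step 2: the embedding.}
Let $r\geq p^2$ be a power of $p$ such that $\F_r$ contains the $c_{jm}$ and the
$\xi_i(z)$. For $\alpha\in\F_{r^2}$ write $\bar\alpha=\alpha^r$. Take nonzero elements
$\alpha_1,\ldots,\alpha_d$ of $\F_{r^2}$, and a nonzero $\beta_j\in\F_{r^2}$ for each $j$. Put
$Y_i=\alpha_i\xi_i$. We substitute for $T_1,\ldots,T_n$ the following functions on $Z$:
$$Y_i,\qquad Y^{pm}\ \ (0<|m|\leq D),\qquad
\gamma_{jm}=\beta_jc_{jm}\alpha^{-m}\ \mbox{ and }\ \bar\gamma_{jm}\ \ (m\in E_j).$$
This gives an immersion $Z\to\Af^n$, and $n$ does not depend on $r$.

Call \emph{products} the expressions $T_iT_l^p$ and $T_i^r$, for $0\leq i,l\leq n$. The
value of a product at $z$ is a Laurent monomial in $\alpha,\beta,\bar\alpha,\bar\beta$, which
we call its \emph{weight}, times a nonzero constant independent of $r,\alpha,\beta$. So the
value of an $\F_p$-linear combination of products is given by a Laurent polynomial in these
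four sets of variables. Only finitely many polynomials arise in this way, and they do not
depend on $r$.

We choose $r,\alpha,\beta$ so that none of the nonzero ones vanishes. To see that this is
possible, let $\Psi$ be their product, multiplied by a monomial so as to be a polynomial
divisible by every variable. If $r>\deg\Psi$, then $\Psi(\alpha,\beta,\alpha^r,\beta^r)$ is a
nonzero polynomial of degree less than $r^2$ in each variable. So it does not vanish
identically on $\F_{r^2}$.

\smallskip\noindent
\emph{Step 3: there is no accidental relation.}
The $T_i$ have distinct weights, so $T_0(z),\ldots,T_n(z)$ are linearly independent over
$\F_p$. We claim that an $\F_p$-linear combination of products which vanishes at $z$ vanishes
on $Z$. By step 2 we may assume that all its terms have the same weight. The total degree of
this weight in $\beta,\bar\beta$ is $0$, $1$, $p$ or $p+1$.
\begin{itemize}
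\item Suppose that the degree is $0$, or that it is $1$ or $p$ and the weight involves some
$\bar\beta_j$. Then the weight determines the function, which is one of $Y^m$, $Y^{rm}$,
$\bar\gamma_{jm}Y^{m'}$, $\bar\gamma_{jm}^pY^{m'}$. This function does not vanish at $z$, so
the combination is zero.
\item Suppose that the weight is $\beta_j\alpha^\nu$. The functions which occur are among the
three functions $\beta_jY^\nu c_{jm}\xi^m$, $m\in E_j$. By step 1 the combination is a
multiple of $F_j$.
\item Suppose that the weight is $\beta_j^p\alpha^\nu$. The functions which occur are among
the $\beta_j^pY^\nu(c_{jm}\xi^m)^p$. The combination is a multiple of $F_j^p$.
\item Suppose that the degree is $p+1$. Then all the functions are constant.
\end{itemize}
This proves the claim.

\smallskip\noindent
\emph{Step 4: the system $L$.}
Choose $q=p^e$ satisfying (\ref{size}), with $e$ prime to $[\F_{r^2}:\F_p]$. Then $F=\F_q$ and
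$\F_{r^2}$ are linearly disjoint over $\F_p$. Let $L\subset\Phi_0$ be the subspace of elements
vanishing at $T(z)$. By linear disjointness and step 3, we have $L\cap V=0$, and $L$ vanishes
on $Z$. Let $U\subset Z$ be the open set where no element of the finite set
$\Phi_0\setminus L$ vanishes. It contains $z$, and $T$ is an immersion of $U_k$ into $Z_L$.

Write $[f]$ for the variable for which we substituted the function $f$, with $[1]=1$. The
space $L$ contains
$$[\gamma_{jm}]^r-[\bar\gamma_{jm}],\qquad[\bar\gamma_{jm}]^r-[\gamma_{jm}],$$
$$[Y^{pm}Y_i^p]-[Y^{pm}][Y_i]^p\quad(|m|<D),\qquad
\sum_{m\in E_j}[Y^{pm}][\gamma_{jm}]^p.$$
The first line shows that $[\gamma_{jm}]$ and $[\bar\gamma_{jm}]$ take finitely many values on
$Z_L$. So the locus $Z'$ where they equal $\gamma_{jm}$ and $\bar\gamma_{jm}$ is open and
closed. At a point of $Z'$ put $\xi_i=[Y_i]/\alpha_i$, which is nonzero. The second line shows
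that $F_j(\xi)^p=0$ for all $j$, and that the point is $T(\xi)$. Hence $Z'$ and $T(U_k)$ have
the same points. Both are reduced, so they are equal.
\end{proof}

\end{document}
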